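\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quasianalytic contraction on a sum of Hardy spaces]{A quasianalytic contraction on a sum of Hardy spaces of strips}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gamal' that a proper subarc of the unit circle can be both the spectrum and the quasianalytic spectral set of a quasianalytic contraction. The contraction is the multiplication by a conformal mapping on a weighted sum of Hardy spaces of shrinking strips. The arc can be prescribed, and the norm of the inverse can be made arbitrarily large.
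\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, operators are linear and bounded, and subspaces are closed. An operator $T$ on a Hilbert space $\mathcal H$ is a \emph{contraction} if $\|T\|\le1$. We write $\{T\}'$ for the algebra of operators commuting with $T$. A subspace invariant under all of them is \emph{hyperinvariant} for $T$.

Let $U$ be a unitary operator on a space $\mathcal K\neq\{0\}$, and let $X\colon\mathcal H\to\mathcal K$ satisfy $XT=UX$. The pair $(X,U)$, or simply $U$, is a \emph{unitary asymptote} of $T$ if it has the following universal property: whenever $V$ is unitary and $YT=VY$, there is exactly one operator $Z$ with $Y=ZX$ and $ZU=VZ$. In this situation $T$ is \emph{quasianalytic} if no hyperinvariant subspace of $U$ other than $\mathcal K$ contains a vector $Xx$ with $x\ne0$. For background see \cite[Ch.~IX]{nfbk}, \cite{ker}, \cite{ks14}.

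Let $\mathbf m$ be normalized Lebesgue measure on the circle $\mathbb T=\partial\mathbb D$. For a measurable set $\sigma\subset\mathbb T$, let $U_\sigma$ be the operator $f(\zeta)\mapsto\zeta f(\zeta)$ on $L^2(\sigma,\mathbf m)$. Its commutant consists of the multiplications by bounded functions, and its hyperinvariant subspaces are the spaces $L^2(\tau,\mathbf m)$, $\tau\subset\sigma$. If a quasianalytic contraction has the unitary asymptote $U_\sigma$, then its \emph{quasianalytic spectral set} is $\sigma$; see \cite{ker}, \cite{ks14}.

K\'erchy and Szalai \cite[Question~2]{ks15} asked for quasianalytic contractions whose spectrum and quasianalytic spectral set are a given closed arc, and whose inverses are arbitrarily large in norm. Gamal' \cite[Corollary~9.7]{gam} proved that there is a quasianalytic contraction $R$ with $\sigma(R)=\{e^{it}: 0\le t\le\pi\}$ and with the unitary asymptote $U_{\sigma(R)}$. No estimate of $\|R^{-1}\|$ was obtained there. In that proof an auxiliary operator $T$ with $\sigma(T)=\mathbb T$ is transferred to a weighted $L^2$ space by the Fourier transform. Beurling's theorem shows that $T$ is quasianalytic, estimates of singular convolutions produce a square root of $T$, and Paulsen's criterion shows that this root is similar to a contraction.

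Here the contraction is written down directly, for any proper closed arc $J$ of positive length. Our space consists of the series $\sum_k\varepsilon_kf_k$, where $f_k$ belongs to the Hardy space of the strip $0<\operatorname{Im}z<1/k$, and $R$ is the multiplication by a conformal mapping of a wider strip onto $\mathbb D$. It is a contraction because it is one on each summand. Its spectrum is $J$ because the strips shrink to the real line. It is quasianalytic because the numbers $\varepsilon_k$ decrease very fast. The whole proof is in Sec.~2--4. It uses only the Paley--Wiener theorem, Jensen's inequality, and the existence of boundary values of bounded analytic functions.

The remaining sections are independent complements. In Sec.~5 we make $\|R^{-1}\|$ large. In Sec.~6 and~7 we recover two further assertions of \cite{gam}: the existence of nontrivial hyperinvariant subspaces of $R$, and the existence of the square root of $T$. Sec.~7 also shows that, up to an equivalent norm, our space is one of the weighted spaces of \cite{gam}. The simplification comes from presenting this space as a sum, and from using only very small weights. We neither need nor reprove the criterion of quasianalyticity for general weights \cite[Theorem~6.3]{gam}.

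We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$ and $|E|$ for the Lebesgue measure of $E\subset\mathbb R$. The Fourier transform is $\widehat f(t)=(2\pi)^{-1/2}\int_{\mathbb R}f(x)e^{-ixt}\,dx$. For $v>0$ we set $\Pi_v=\{z: 0<\operatorname{Im}z<v\}$. Bounded analytic functions on $\Pi_v$ form the algebra $H^\infty(\Pi_v)$, and are identified with their boundary values.

\section{Sum of Hardy spaces}

For $v>0$ let $\mathcal H_v$ be the Hilbert space of all $f\in L^2(\mathbb R)$ such that
$$\|f\|_{(v)}^2:=\int_{\mathbb R}|\widehat f(t)|^2(1+e^{-2vt})\,dt<\infty .$$
For $f\in\mathcal H_v$ and $0\le y\le v$, let $f^y$ be the function with the Fourier transform $e^{-yt}\widehat f(t)$. The mapping $y\mapsto f^y$ is continuous from $[0,v]$ to $L^2(\mathbb R)$, and
\begin{equation}\label{lines}
\|f\|_{(v)}^2=\|f\|_2^2+\|f^v\|_2^2,\qquad \|f^y\|_2\le\|f\|_{(v)} .
\end{equation}
In particular,
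\begin{equation}\label{nested}
\mathcal H_v\subset\mathcal H_u\quad\text{and}\quad\|f\|_{(u)}\le\sqrt2\,\|f\|_{(v)}\qquad(0<u\le v).
\end{equation}
By the Paley--Wiener theorem \cite[Sec.~VI.7.1]{katz}, the formula $f(x+iy)=f^y(x)$ identifies $\mathcal H_v$ with the Hardy space of $\Pi_v$, that is, with the space of analytic functions on $\Pi_v$ whose $L^2$ norms on horizontal lines are bounded. Evaluations at points of $\Pi_v$ are continuous on $\mathcal H_v$. If $\eta\in H^\infty(\Pi_v)$ and $f\in\mathcal H_v$, then $\eta f\in\mathcal H_v$, and \eqref{lines} gives
\begin{equation}\label{mult}
\|\eta f\|_{(v)}^2=\|\eta f\|_2^2+\|\eta(\cdot+iv)f^v\|_2^2\le\|\eta\|_\infty^2\|f\|_{(v)}^2 .
\end{equation}
Let $\mathcal P$ be the set of $f\in L^2(\mathbb R)$ for which $\widehat f$ has compact support. These functions are entire and bounded on each $\Pi_v$. They are dense in $L^2(\mathbb R)$ and in each $\mathcal H_v$.

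Now fix positive numbers $v_k$ decreasing to $0$ and positive numbers $\varepsilon_k$ with $\sum_k\varepsilon_k^2<\infty$. By the Cauchy--Schwarz inequality, the mapping
$$S\colon\bigoplus_{k=1}^\infty\mathcal H_{v_k}\to L^2(\mathbb R),\qquad S(f_1,f_2,\dots)=\sum_{k=1}^\infty\varepsilon_kf_k,$$
is bounded. Let $\mathcal H$ be its range, with the quotient norm
\begin{equation}\label{norm}
\|f\|_{\mathcal H}^2=\min\Bigl\{\sum_k\|f_k\|_{(v_k)}^2\ :\ f=\sum_k\varepsilon_kf_k\Bigr\}.
\end{equation}
This is a Hilbert space, isometric to $(\ker S)^\perp$, and the imbedding $X\colon\mathcal H\to L^2(\mathbb R)$ is bounded. Finitely supported sequences with entries in $\mathcal P$ are dense in the orthogonal sum, so $\mathcal P$ is a dense subset of $\mathcal H$.

\begin{lemma}\label{lemmult}
Let $\eta\in H^\infty(\Pi_v)$ for some $v>0$. Then the multiplication by $\eta$ is a bounded operator on $\mathcal H$. If $v\ge v_1$, its norm is at most $\|\eta\|_\infty$.
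\end{lemma}

\begin{proof}
Take $N$ with $v_N\le v$, and let $f=\sum_k\varepsilon_kf_k$ be the minimal representation in \eqref{norm}. By \eqref{nested}, the function $g=\varepsilon_N^{-1}\sum_{k\le N}\varepsilon_kf_k$ belongs to $\mathcal H_{v_N}$, and $\|g\|_{(v_N)}\le C\|f\|_{\mathcal H}$ with $C$ independent of $f$. Since $\eta f=\varepsilon_N\eta g+\sum_{k>N}\varepsilon_k\eta f_k$, it follows from \eqref{mult} that $\eta f\in\mathcal H$ and
$$\|\eta f\|_{\mathcal H}^2\le\|\eta\|_\infty^2\Bigl(\|g\|_{(v_N)}^2+\sum_{k>N}\|f_k\|_{(v_k)}^2\Bigr).$$
This proves boundedness. If $v\ge v_1$, take $N=1$. Then $g=f_1$, and the right-hand side equals $\|\eta\|_\infty^2\|f\|_{\mathcal H}^2$.
\end{proof}

\begin{remark}
Norming a sum of Hilbert spaces as in \eqref{norm} is a standard device; compare \cite{aron}. The idea of estimating an operator on each summand separately is familiar from interpolation theory; compare \cite{fl}.
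\end{remark}

\section{Quasianalyticity}

In Sec.~3--6 we assume that
\begin{equation}\label{choice}
v_k=1/k\quad\text{and}\quad 0<\varepsilon_k\le e^{-k!}\qquad(k\ge1).
\end{equation}
We begin with an $L^2$ form of the two constants theorem.

\begin{lemma}\label{lemjensen}
Let $n\ge1$, let $0<\delta\le1$, and let $E\subset[-a,a]$ be measurable. Suppose that $g\in\mathcal H_{1/n}$, $\|g\|_{(1/n)}\le1$ and $\int_E|g|^2\le\delta^2$. Then
$$\log\Bigl|g\Bigl(x+\frac i{2n}\Bigr)\Bigr|\le n-\frac{|E|}2\,e^{-\pi n(|x|+a)}\log\frac1\delta\qquad(x\in\mathbb R).$$
\end{lemma}

\begin{proof}
Set $z=x+i/(2n)$. The function $\zeta\mapsto e^{\pi n\zeta}$ maps $\Pi_{1/n}$ onto the upper half-plane. Hence the Poisson kernel of $\Pi_{1/n}$ at $z$ is given on both boundary lines by
$$P(t)=\frac{n}{2\cosh\pi n(x-t)} .$$
For any $g\in\mathcal P$, Jensen's inequality for bounded analytic functions gives
$$\log|g(z)|\le\int_{\mathbb R}\bigl(\log|g(t)|+\log|g(t+i/n)|\bigr)P(t)\,dt .$$
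Use $\log|g|\le\log\delta+\delta^{-2}|g|^2$ on $E$, and $\log|g|\le|g|^2$ on the rest of the boundary. Since $P\le n/2$, we get
$$\log|g(z)|\le\log\delta\int_EP(t)\,dt+\frac n2\Bigl(\delta^{-2}\int_E|g|^2+\|g\|_{(1/n)}^2\Bigr).$$
By density this inequality holds for all $g\in\mathcal H_{1/n}$. Under our hypotheses its last term is at most $n$. Finally, $P\ge\frac12e^{-\pi n(|x|+a)}$ on $E$.
\end{proof}

\begin{theorem}\label{thmunique}
If $f\in\mathcal H$ vanishes on a set of positive measure, then $f=0$.
\end{theorem}

\begin{proof}
We may assume that $f=0$ on $E\subset[-a,a]$, where $|E|>0$, and that $f=\sum_k\varepsilon_kf_k$ with $\|f_k\|_{(1/k)}\le1$ for all $k$. Set $s_n=\sum_{k\le n}\varepsilon_kf_k$ and $y_n=1/(2n)$. By \eqref{nested} and \eqref{choice},
$$\|s_n\|_{(1/n)}\le\frac{\sqrt2}{e-1}<1\quad\text{and}\quad\|f-s_n\|_2\le\sum_{k>n}e^{-k!}\le e^{-n!}.$$
So Lemma~\ref{lemjensen} applies to $s_n$ with $\delta=e^{-n!}$. For every fixed $x\in\mathbb R$ it gives
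$$\log|s_n(x+iy_n)|\le n-\frac{|E|}2\,e^{-\pi n(|x|+a)}\,n!\to-\infty .$$
Thus $s_n^{y_n}\to0$ pointwise. On the other hand,
$$\|s_n^{y_n}-f\|_2\le\sum_{k\le n}\varepsilon_k\|f_k^{y_n}-f_k\|_2+e^{-n!}\to0,$$
because the $k$th term of the sum tends to $0$ and is at most $2\varepsilon_k$ by \eqref{lines}. Therefore $f=0$.
\end{proof}

\begin{remark}
Deducing uniqueness from very fast approximation along a sequence is the idea behind S.~N.~Bernstein's quasianalytic classes; see \cite{bns}. Approximation by functions analytic on one side of the line also underlies Beurling's theorem \cite[Ch.~VII.B]{koosis}, which is used in \cite{gam}. The choice \eqref{choice} reduces the argument to one application of Jensen's inequality.
\end{remark}

\section{Construction of $R$}

Let $J\subset\mathbb T$ be a closed arc with $0<\mathbf m(J)<1$. Choose a conformal automorphism $b$ of $\mathbb D$ that takes the upper half of $\mathbb T$ onto $J$. Fix $h>1$ and set
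$$\Psi(z)=b\Bigl(\frac{i-w}{i+w}\Bigr),\qquad\text{where }w=e^{\pi z/h}.$$
Then $\Psi$ maps $\Pi_h$ conformally onto $\mathbb D$, and it maps $\mathbb R$ diffeomorphically onto $J$ without its endpoints. The derivative $\Psi'$ is bounded on the closure of $\Pi_h$. Indeed, the derivative of the inner fraction with respect to $z$ has modulus $2\pi|w|/(h|i+w|^2)$, and $|i+w|^2\ge1+|w|^2\ge2|w|$ when $\operatorname{Im}w\ge0$.

\begin{theorem}\label{thmmain}
Let $\mathcal H$ be defined by \eqref{norm} and \eqref{choice}, and let $R$ be the multiplication by $\Psi$ on $\mathcal H$. Then $R$ is a quasianalytic contraction, $\sigma(R)=J$, and $U_J$ is a unitary asymptote of $R$. Hence the quasianalytic spectral set of $R$ is $\sigma(R)$.
\end{theorem}

\begin{proof}
Since $|\Psi|<1$ on $\Pi_1$, Lemma~\ref{lemmult} shows that $\|R\|\le1$.

\emph{Spectrum.} Let $\lambda\notin J$. Since $\Psi(\mathbb R)\subset J$ and $\Psi'$ is bounded, $1/(\Psi-\lambda)$ belongs to $H^\infty(\Pi_v)$ for small $v>0$. By Lemma~\ref{lemmult}, $R-\lambda I$ is invertible. Now let $\lambda=\Psi(x_0)$ with $x_0\in\mathbb R$. The function $g(z)=1/(z+i)$ belongs to $\mathcal H_1\subset\mathcal H$, but $g/(\Psi-\lambda)$ is not square integrable near $x_0$. So $R-\lambda I$ is not surjective. As the spectrum is closed, $\sigma(R)=J$.

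\emph{Unitary asymptote.} Let $U$ be the multiplication by $\Psi$ on $L^2(\mathbb R)$. It is unitary, and $XR=UX$. Suppose that $YR=VY$ with $V$ unitary, and let $f\in\mathcal H_1$. We have $|\Psi|=1$ on $\mathbb R$ and $|\Psi|<1$ on $\mathbb R+i$. By \eqref{mult} and dominated convergence, $\|\Psi^nf\|_{(1)}\to\|f\|_2$. Therefore
$$\|Yf\|=\|V^nYf\|=\|YR^nf\|\le\varepsilon_1^{-1}\|Y\|\,\|\Psi^nf\|_{(1)}\to\varepsilon_1^{-1}\|Y\|\,\|Xf\|_2 .$$
Since $\mathcal H_1$ is dense in $\mathcal H$, the inequality $\|Yf\|\le\varepsilon_1^{-1}\|Y\|\,\|Xf\|_2$ holds for all $f\in\mathcal H$. Since $X$ has dense range, there is exactly one operator $Z$ with $Y=ZX$, and the equality $ZUX=YR=VZX$ gives $ZU=VZ$. Thus $(X,U)$ is a unitary asymptote of $R$. The change of variable
$$L^2(J,\mathbf m)\to L^2(\mathbb R),\qquad\varphi\mapsto(\varphi\circ\Psi)\,(|\Psi'|/2\pi)^{1/2},$$
is unitary and carries $U_J$ to $U$.

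\emph{Quasianalyticity.} By the same change of variable, a hyperinvariant subspace of $U$ other than $L^2(\mathbb R)$ consists of functions vanishing on a set of positive measure. By Theorem~\ref{thmunique}, it contains no $Xf$ with $f\ne0$.
\end{proof}

Taking for $b$ the identity mapping, we obtain the theorem of Gamal'.

\begin{corollary}[{\cite[Corollary~9.7]{gam}}]
The arc $J=\{e^{it}:0\le t\le\pi\}$ is both the spectrum and the quasianalytic spectral set of a quasianalytic contraction with the unitary asymptote $U_J$.
\end{corollary}

\section{Norm of the inverse}

\begin{theorem}\label{thminverse}
For every closed arc $J$ with $0<\mathbf m(J)<1$ and every $c>0$, the contraction of Theorem~\ref{thmmain} can be chosen so that $\|R^{-1}\|>c$.
\end{theorem}

\begin{proof}
Choose $h>1$ with $h(1-\mathbf m(J))<1$, and let $z_0=\Psi^{-1}(0)$. The harmonic measure of $\mathbb R$ in $\Pi_h$ at $z_0$ is $1-\operatorname{Im}z_0/h$. By conformal invariance it equals $\mathbf m(J)$. Hence $z_0\in\Pi_1$.

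For $0<\delta\le1$ let $R_\delta$ be the contraction corresponding to $\varepsilon_1=e^{-1}$ and $\varepsilon_k=\delta e^{-k!}$, $k\ge2$. Suppose that $\|R_\delta^{-1}\|\le c$ for all $\delta$. Set $g(z)=1/(z+i)$ and $C=ce\|g\|_{(1)}$. For each $\delta$ we have $\|g/\Psi\|_{\mathcal H}\le C$, so $g/\Psi=\sum_k\varepsilon_kf_k$ on $\mathbb R$ with $\|f_k\|_{(1/k)}\le C$. Thus the distance in $L^2(\mathbb R)$ from $g/\Psi$ to the ball $\{f:\|f\|_{(1)}\le C\}$ is at most $C\delta$. This ball is closed in $L^2(\mathbb R)$ by Fatou's lemma. Letting $\delta\to0$, we find $f\in\mathcal H_1$ with $g=\Psi f$ on $\mathbb R$, and hence in $\Pi_1$. This is impossible, since $\Psi(z_0)=0\ne g(z_0)$.
\end{proof}

\section{Hyperinvariant subspaces}

The example in \cite{gam} has nontrivial hyperinvariant subspaces, by a theorem of Esterle \cite{est} on singular inner functions of weighted shifts. A recent preprint of Suciu \cite{suciu} obtains such subspaces for all quasianalytic contractions. For our $R$ one can name a suitable inner function.

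\begin{proposition}
Let $R$ be as in Theorem~\ref{thmmain}, and let $\theta(z)=e^{-i/z}$. Then the closure of $\theta\mathcal H$ in $\mathcal H$ is a nontrivial hyperinvariant subspace of $R$.
\end{proposition}

\begin{proof}
We have $|\theta(x+iy)|=e^{-y/(x^2+y^2)}$, so $\{0\}\ne\theta\mathcal H\subset\mathcal H$ by Lemma~\ref{lemmult}. Let $A\in\{R\}'$. The universal property, applied to $(XA,U)$, gives $XA=ZX$ with $Z\in\{U\}'$. Hence $A$ is the multiplication by a function, and $A\theta\mathcal H\subset\theta\mathcal H$. It remains to find a nonzero bounded functional on $\mathcal H$ that vanishes on $\theta\mathcal H$.

For $f\in\mathcal H_{1/k}$ and $0<y<1/k$ set
$$\ell(f)=\Bigl(\int_{\mathbb R}-\int_{\mathbb R+iy}\Bigr)\frac{f(z)\,dz}{\theta(z)(z+i)} .$$
By Cauchy's theorem, applied first to $f\in\mathcal P$ and extended by density, $\ell(f)$ does not depend on $y$, and $\ell(\theta f)=0$. Taking $y=1/(2k)$ gives $|\ell(f)|\le4e^{2k}\|f\|_{(1/k)}$. For $g(z)=1/(z+i)$, close the first contour downwards and the second upwards. The residue at $-i$ gives $\ell(g)=2\pi/e\ne0$.

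By the Riesz representation theorem, there is a function $u$ such that
$$\ell(f)=\int_{\mathbb R}\widehat f\,u\,dt\quad\text{and}\quad\int_{\mathbb R}|\widehat f\,u|\,dt\le4e^{2k}\|f\|_{(1/k)}\qquad(f\in\mathcal H_{1/k}).$$
The function $u$ does not depend on $k$, because it is determined by $\ell|_{\mathcal P}$. Since $\sum_k\varepsilon_k^2e^{4k}<\infty$, the formula $f\mapsto\int\widehat f\,u\,dt$ defines a bounded functional on $\mathcal H$, whose value at $\sum_k\varepsilon_kf_k$ is $\sum_k\varepsilon_k\ell(f_k)$. It vanishes on $\theta\mathcal H$ but not at $g$.
\end{proof}

\section{Square root}

We now drop the assumption \eqref{choice} and recall the operators of \cite[Sec.~3]{gam}. Let numbers $r_k\in(0,1)$ decrease to $0$, and let $a_k>0$ with $\sum_ka_k<\infty$. Set $\nu=\frac1{2\pi}\sum_ka_k\nu_k$, where $\nu_k$ is arc length on the circle $|z-r_k|=1-r_k$. Let $P^2(\nu)$ be the closure of the polynomials in $L^2(\nu)$, and let $J_\nu\colon H^2(\mathbb D)\to P^2(\nu)$ be the imbedding. For $\varphi\in L^2(\mathbb T)$ set $(W\varphi)(\zeta)=\bar\zeta\varphi(\bar\zeta)$. The operator
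$$X_\nu=I\oplus WJ_\nu^*\colon H^2(\mathbb D)\oplus P^2(\nu)\to L^2(\mathbb T)$$
is injective, and the operator $T$ of \cite{gam} is determined by $X_\nu T=U_{\mathbb T}X_\nu$. Let $\varrho$ be the square root on $\mathbb C\setminus[0,\infty)$ with values in the upper half-plane.

The next theorem is the main technical step of \cite{gam}. We did not use it above, but it also follows from Lemma~\ref{lemmult}.

\begin{theorem}[{\cite[Theorem~9.6]{gam}}]
There is $Q\in\{T\}'$ such that $X_\nu Q=\varrho(U_{\mathbb T})X_\nu$ and $\sigma(Q)\subset\{\lambda:\operatorname{Im}\lambda\ge0\}$.
\end{theorem}

\begin{proof}
As in \cite[Sec.~4]{gam}, we pass to the half-plane. Set
$$\varpi(z)=\frac{z-i}{z+i},\qquad(\mathcal J\varphi)(z)=\frac{\varphi(\varpi(z))}{\sqrt\pi\,(z+i)},\qquad v_k=\frac{r_k}{1-r_k}.$$
The operator $\mathcal J\colon L^2(\mathbb T)\to L^2(\mathbb R)$ is unitary. It takes $H^2(\mathbb D)$ onto the functions whose Fourier transform vanishes on $(-\infty,0)$, and $(\mathcal JW\varphi)(x)=-(\mathcal J\varphi)(-x)$. Since $\varpi$ maps the line $\mathbb R+iv_k$ onto the $k$th circle without the point $1$, a change of variable gives $\|J_\nu\varphi\|^2=\sum_ka_k\|(\mathcal J\varphi)^{v_k}\|_2^2$ for $\varphi\in H^2(\mathbb D)$. Hence, for $f\in L^2(\mathbb R)$,
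$$\|(\mathcal JX_\nu)^*f\|^2=\int_0^\infty|\widehat f(t)|^2\,dt+\int_{-\infty}^0|\widehat f(t)|^2\sum_ka_ke^{2v_kt}\,dt .$$
Let $S$ and $\mathcal H$ be as in Sec.~2, with these $v_k$ and with $\varepsilon_k=\sqrt{a_k}$. The $k$th component of $S^*f$ has the Fourier transform $\varepsilon_k\widehat f(t)/(1+e^{-2v_kt})$, so
$$\|S^*f\|^2=\int_{\mathbb R}|\widehat f(t)|^2\sum_k\frac{a_k}{1+e^{-2v_kt}}\,dt .$$
The weights in the last two formulas are comparable. By Douglas's lemma \cite{douglas}, an inequality $\|A^*f\|\le C\|B^*f\|$ for all $f$ implies $\operatorname{ran}A\subset\operatorname{ran}B$. So $\mathcal JX_\nu$ and $S$ have the same range. By the closed graph theorem, $\mathcal JX_\nu$ is an invertible operator onto $\mathcal H$. It carries $T$ to the multiplication by $\varpi$.

Now $\varpi(\Pi_1)\subset\mathbb D\setminus[0,1)$. Hence $\varrho\circ\varpi$ belongs to $H^\infty(\Pi_1)$, and so does $1/(\varrho\circ\varpi-\lambda)$ whenever $\operatorname{Im}\lambda<0$. By Lemma~\ref{lemmult}, the multiplication by $\varrho\circ\varpi$ is bounded on $\mathcal H$ and has no spectrum in the open lower half-plane. Carrying it back by $\mathcal JX_\nu$, we obtain $Q$.
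\end{proof}

\end{document}
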